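\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgrad}{sgrad}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\Box$\par\medskip}

\title{HEISENBERG MODEL ON FRAMES IN PSEUDO--EUCLIDEAN SPACES WITH AN ARBITRARY COUPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Heisenberg chain whose spins are $r$--frames with a given Gram matrix $C$ in a pseudo--Euclidean space, coupled by an invertible self--adjoint operator $J$. We prove that it is Liouville integrable by polynomial integrals for all $r$, $C$ and $J$. The matrix $C$ may be degenerate and $J$ may have any Jordan form. The spectral and Noether integrals form a complete noncommutative set, and we compute the dimension of their generic level sets. Light--like frames give integrable discrete contact systems for every $r$.
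\end{abstract}

\noindent{\bf Keywords:} discrete Hamiltonian and contact systems, Stiefel varieties, Lax representation, complete integrability. {\bf MSC 2010:} 37J35, 37J55

\section{Introduction}

Let $V=E^{k,l}$ denote $\R^n$, $n=k+l\ge 2$, with the scalar product $\langle x,y\rangle=x^TEy$, where $E=\diag(1,\dots,1,-1,\dots,-1)$ has signature $(k,l)$. The Euclidean case is allowed. We write $B^*$ for the adjoint of an operator $B$ on $V$, put $X^*=X^TE$ for an $n\times r$ matrix $X$, and set $x\wedge y=xy^*-yx^*$.

Fix a symmetric $r\times r$ matrix $C$ for which the variety of frames
\[
S_C=\{X\mid X^*X=C,\ \rank X=r\}
\]
is not empty. It is a manifold of dimension $d=nr-r(r+1)/2$. Fix also an invertible operator $J=J^*$. The \emph{Heisenberg model} on $S_C$ is the discrete system with the Lagrangian
\[
\mathbf L(X,Y)=\tr(X^*JY).
\]
A sequence $(X_s)$ in $S_C$ is stationary for the action $\sum_s\mathbf L(X_s,X_{s+1})$ if and only if
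\begin{equation}\label{eq}
J(X_{s+1}+X_{s-1})=X_s\Lambda_s,\qquad \Lambda_s=\Lambda_s^T .
\end{equation}

In Euclidean space, with $C=I$, this system was introduced by Veselov \cite{V} and by Moser and Veselov \cite{MV}. For a simple spectrum, Fedorov and Jovanovi\'c \cite{FJ1,FJ2} proved the noncommutative integrability of the continuous and discrete Neumann systems on Euclidean Stiefel varieties. The Euclidean case $r=n$, with a general $C$, is Suris's discrete rigid body in a quadratic potential \cite{Su}. Multiple eigenvalues in the related Manakov flows are treated in \cite{DGJ,My}.

The pseudo--Euclidean model is due to Jovanovi\'c \cite{J}. He proved Liouville integrability for $r=1$, $C=\pm1,0$ and a diagonal $J$ with distinct $J_i^2$, and contact integrability when $C=0$. Repeated diagonal entries, still for $r=1$, are treated in \cite{JJ1,JJ2} by means of virtual billiards. The operators in all these results are diagonalizable, although a self--adjoint operator in indefinite signature need not be.

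We remove the restrictions on $r$, $C$ and $J$ at once. After an orthogonal change of the columns of $X$ we may assume that
\[
C=\diag(c_1,\dots,c_p,0,\dots,0),\qquad c_i\ne0 .
\]
Put $m=r-p$, so that $p+2m\le n$, and $\rho=\min(r,\lfloor n/2\rfloor)$. Let $\nu_1,\nu_2,\dots$ be the multiplicities of the nonzero eigenvalues of $C^2$. Let $a_1\ge a_2\ge\dots$ be the degrees of the invariant factors of $A=J^2$. Thus $a_i$ is the sum, over the complex eigenvalues of $A$, of the size of the $i$-th largest Jordan block, a missing block having size zero. Define
\begin{equation}\label{delta}
s_J=\sum_{j=1}^{\rho}\sum_{i>2j}a_i,\qquad
s_C=\frac{m(m-1)}2+\sum_t\Big\lfloor\frac{(\nu_t-1)^2}4\Big\rfloor,\qquad
\delta=d-s_J-s_C .
\end{equation}

We show that the spectral and Noether integrals form a complete set whose generic level sets are isotropic of dimension $\delta$ (Theorem \ref{NC}). From this we deduce that there are always $d$ independent commuting polynomial integrals (Theorem \ref{LI}), and that for $C=0$ the model is an integrable contact system (Theorem \ref{CI}). The equation \eqref{eq} is multivalued, and the results hold for all of its branches. To our knowledge they are new for non--diagonalizable $J$, already for $r=1$, and for degenerate $C$ with $r>1$.

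The Lax pair and the description of the contact structure extend those of \cite{MV,J} directly. The main work is to count the independent integrals without assumptions on the spectra.

\section{Description of the dynamics}

\paragraph{Symplectic description.}
A point of $T^*S_C$ is a pair $(X,P)$ of $n\times r$ matrices, where $X\in S_C$ and $P$ is taken modulo $X\Lambda$, $\Lambda=\Lambda^T$. The canonical 1-form is $\tr(P^*dX)$. On $S_C\times S_C$ define
\[
\ell(X,Y)=(X,JY)\in T^*S_C,\qquad \iota(X,Y)=(Y,-X),
\]
and let $\alpha=\tr((JY)^*dX)$ be the pull--back of the canonical form by $\ell$. Put $\Omega=d\alpha$. The equation \eqref{eq} reads
\begin{equation}\label{eq2}
\ell(X_s,X_{s+1})=\ell\circ\iota\,(X_{s-1},X_s).
\end{equation}
Hence a function $f$ on $T^*S_C$ with
\begin{equation}\label{integral}
f\circ\ell\circ\iota=f\circ\ell
\end{equation}
is constant along every stationary sequence. We call such a function an \emph{integral} and identify it with $f\circ\ell$.

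Consider the $r\times r$ matrices
\[
K=Y^*J^{-1}X,\qquad U=Y^*J^{-2}Y .
\]
The kernel of $d\ell$ consists of the vectors $(0,J^{-1}X\Lambda)$ with $\Lambda$ symmetric and $K\Lambda+\Lambda K^T=0$. If $\beta_1,\dots,\beta_r$ are the eigenvalues of $K$, the operator $\Lambda\mapsto K\Lambda+\Lambda K^T$ on symmetric matrices has the eigenvalues $\beta_i+\beta_j$, $i\le j$. So $\ell$ is a local diffeomorphism, and $\Omega$ is symplectic, exactly on
\[
P_C^*=\{(X,Y)\in S_C\times S_C\mid \beta_i+\beta_j\neq0\ \text{for all}\ i\le j\}.
\]
This is our phase space. It is $\iota$--invariant, because $K\circ\iota=-K^T$.

By \eqref{eq2}, any step $(X,Y)\mapsto(Y,Z)$ of \eqref{eq} between two points of $P_C^*$ extends to a local diffeomorphism $\Psi=\ell^{-1}\circ\ell\circ\iota$. We call it a \emph{branch} of the model. Since $\iota^*\alpha=-\tr((JX)^*dY)$, every branch satisfies
\begin{equation}\label{alpha}
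\Psi^*\alpha=\alpha-d\mathbf L,\qquad \Psi^*\Omega=\Omega .
\end{equation}

One branch is rational. The matrix $Z=-X+J^{-1}Y\Lambda$ has the Gram matrix $C$ if and only if $\Lambda U\Lambda=K^T\Lambda+\Lambda K$. For an invertible $\Lambda=\Gamma^{-1}$ this is the linear equation
\begin{equation}\label{lyap}
K\Gamma+\Gamma K^T=U,
\end{equation}
which has a unique symmetric solution on $P^*_C$. Where $\det\Gamma\ne0$ we put
\[
\Phi(X,Y)=(Y,\,-X+J^{-1}Y\Gamma^{-1}).
\]
By \eqref{lyap}, $K\circ\Phi=-K^T+\Gamma^{-1}U=\Gamma^{-1}K\Gamma$. In particular, $\Phi$ takes values in $P^*_C$. Its inverse is obtained by reversing the time. For $r=1$ we have $\Gamma^{-1}=2K/U$, and $\Phi$ is the mapping of \cite{J}.

We shall often work over $\C$. By Witt's theorem the complex variety $S_C$ is a single orbit of $O(n,\C)$. Since $O(k,l)$ is Zariski dense in this group, the real points are Zariski dense in $S_C$.

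\begin{lem}
The set $P_C^*$ is not empty. Unless $C=0$ and $J^2$ is scalar, $\Phi$ is defined on a nonempty open subset of it.
\end{lem}

\begin{proof}
It suffices to find a complex point. Split the frames as $X=(X_1,X_0)$, with $p$ and $m$ columns, and split the $r\times r$ matrices accordingly. Put $Q=J^{-1}Y$, so that $U=Q^*Q$ and $K=Q^*X$. Choose $Y$ so that $U_{11}$ is invertible, which holds when $Y_1$ spans a generic subspace. Outside the exceptional case we can also have $U\ne0$. Indeed, for $p=0$ the form $\langle J^{-2}y,y\rangle$ vanishes on the null cone only if $J^2$ is scalar.

For an invertible $g=\left(\begin{smallmatrix}I&0\\ *&*\end{smallmatrix}\right)$, the substitution $(Q,X)\mapsto(Qg^T,Xg^{-1})$ preserves $X^*X=C$. It sends $K,U,\Gamma$ to $gKg^{-1}$, $gUg^T$, $g\Gamma g^T$. So, if $U\neq0$, we may assume that all diagonal entries $u_{ii}$ of $U_{00}$ are nonzero.

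Let $K_1$ be a square root of $U_{11}C_{11}$ which is a polynomial in this matrix. No two of its eigenvalues add up to zero, and $B=U_{11}^{-1}K_1$ is symmetric. The frame $X_1=Q_1B$ has the Gram matrix $C_{11}$. Since $\dim Q_1^\perp\ge2m$, Witt's theorem gives an isotropic frame $X_0$ in $Q_1^\perp$ such that $Q_0^*X_0$ is any prescribed invertible matrix $K_0$. By adding combinations of the columns of $X_0$ to those of $X_1$ we get $Q_0^*X_1=0$. Then $X\in S_C$ and $K=\diag(K_1,K_0)$.

Take $K_0=t\diag(\beta_1,\dots,\beta_m)$ with $\beta_i>0$ and $t$ large. This gives a point of $P_C^*$. From \eqref{lyap},
\[
\Gamma_{11}=\tfrac12B^{-1},\qquad \Gamma_{10}=O(t^{-1}),\qquad
\Gamma_{00}=t^{-1}\big(u_{ij}/(\beta_i+\beta_j)\big).
\]
The matrix $\big(u_{ij}\sqrt{\beta_i\beta_j}/(\beta_i+\beta_j)\big)$ tends to $\frac12\diag(u_{ii})$ as the ratios $\beta_i/\beta_{i+1}$ tend to infinity. If $U\ne0$, we can therefore choose the $\beta_i$, and then $t$, so that $\det\Gamma\ne0$.
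\end{proof}

\paragraph{Light--like frames and contact description.}
Let $C=0$, so that the columns of $X$ are light--like and mutually orthogonal. For $\kappa>0$ put
\[
\Sigma_\kappa=\Sigma_{\kappa,+}\cup\Sigma_{\kappa,-},\qquad
\Sigma_{\kappa,\pm}=\{(X,Y)\in P_0^*\mid \mathbf L=\pm\kappa\}.
\]

\begin{thm}\label{contact}
The pair $(\Sigma_\kappa,\alpha)$ is a contact manifold of dimension $2d-1$. Every branch of the model preserves $\alpha$ on $\Sigma_\kappa$ and sends $\Sigma_{\kappa,\pm}$ to $\Sigma_{\kappa,\mp}$.
\end{thm}

\begin{proof}
Define Hamiltonian vector fields by $i_{\sgrad f}\Omega=-df$. The flow $(e^tX,e^{-t}Y)$ preserves $P_0^*$ and $\alpha$, and the value of $\alpha$ on its generator $(X,-Y)$ is $\mathbf L$. Hence $\sgrad\mathbf L=(X,-Y)\ne0$, and $\Sigma_\kappa$ is a smooth hypersurface. The kernel of $\Omega$ on it is spanned by $\sgrad\mathbf L$, on which $\alpha$ equals $\pm\kappa$. So $\alpha$ is a contact form, with the Reeb field
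\[
R=\mathbf L^{-1}\sgrad\mathbf L .
\]
For $C=0$ the function $\tr(P^*X)$ is well defined on $T^*S_0$, and its pull--back by $\ell$ is $\mathbf L$. Since $\mathbf L\circ\iota=-\mathbf L$, we get $\mathbf L\circ\Psi=-\mathbf L$. Finally, $d\mathbf L$ vanishes on $\Sigma_\kappa$, so \eqref{alpha} gives $\Psi^*\alpha=\alpha$.
\end{proof}

\section{Integrability}

\paragraph{The integrals.}
On $T^*S_C$ define
\[
M=XP^*-PX^*,\qquad N=XCX^*,\qquad L(\lambda)=A+\lambda M-\lambda^2N .
\]
The \emph{spectral integrals} are the coefficients of
\[
\chi(z,\lambda)=\det(z-L(\lambda)).
\]
This polynomial is even in $\lambda$, because $L(\lambda)^*=L(-\lambda)$.

\begin{thm}\label{lax}
The spectral integrals satisfy \eqref{integral} and Poisson commute.
\end{thm}

\begin{proof}
As in \cite{MV}, put $G(\lambda)=J-\lambda YX^*$. Multiplying out and using $X^*X=Y^*Y=C$, we find
\begin{equation}\label{factor}
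L(\lambda)\circ\ell=G(-\lambda)^*G(\lambda),\qquad
L(\lambda)\circ\ell\circ\iota=G(\lambda)G(-\lambda)^* .
\end{equation}
The two products have the same characteristic polynomial.

Commutativity for Lax matrices of this form goes back to Reyman \cite{R}; here is a direct check. The entries of $N$ commute, and for $\xi=-\xi^*$ the function $\frac12\tr(\xi M)$ generates the conjugation of $M$ and $N$ by $e^{t\xi}$. Take $f=\tr L(\lambda)^i$ and $f'=\tr L(\mu)^j$. Let $F_\pm$ and $F'_\pm$ be the self--adjoint and skew parts of $L(\lambda)^{i-1}$ and $L(\mu)^{j-1}$, and put
\[
m_\pm=\tr(M[F_\pm,F'_\pm]),\qquad n_\pm=\tr(N[F_\pm,F'_\mp]).
\]
Then $\{f,f'\}$ is a constant multiple of $\lambda\mu(m_--\lambda n_+-\mu n_-)$. The self--adjoint and skew parts of $[L(\lambda)^{i-1},L(\lambda)]=0$, and of the same identity for $\mu$, give
\[
\lambda^2n_\pm-\lambda m_\mp=\tr(A[F_\pm,F'_\mp])=\mu^2n_\pm-\mu m_\pm .
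\]
So $(\lambda^2-\mu^2)n_\pm=\lambda m_\mp-\mu m_\pm$, and therefore $\lambda n_++\mu n_-=m_-$.
\end{proof}

Next, consider the Lie algebras
\begin{align*}
\mathfrak g_J&=\{\xi\in so(V)\mid [\xi,A]=0\},\\
\mathfrak g_C&=\{\eta\in gl(r)\mid \eta^TC+C\eta=0,\ \eta C+C\eta^T=0\}.
\end{align*}
Written in entries, the conditions on $\eta$ show that $\mathfrak g_C$ is block diagonal. It is the sum of $gl(m)$ and of real forms of the algebras $so(\nu_t,\C)$. In particular,
\begin{equation}\label{sC}
\dim\mathfrak g_C-\rank\mathfrak g_C=2s_C .
\end{equation}
The algebras act by $X\mapsto e^{t\xi}X$ and $X\mapsto Xe^{t\eta}$, with the Hamiltonians
\[
h_\xi=\tr(P^*\xi X)=\tfrac12\tr(\xi M),\qquad h_\eta=\tr(P^*X\eta).
\]
The first action conjugates $L(\lambda)$, and the second one fixes $M$ and $N$. So the functions $h_\zeta$, $\zeta\in\mathfrak g_J\oplus\mathfrak g_C$, commute with the spectral integrals.

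Taking transposes under the trace, we obtain
\[
h_\zeta\circ\ell\circ\iota=h_{\sigma\zeta}\circ\ell,\qquad
\sigma(\xi,\eta)=(J^{-1}\xi J,\,-\eta^T).
\]
Here $\sigma$ is an involutive automorphism of $\mathfrak g_J\oplus\mathfrak g_C$. The $\sigma$--invariant polynomials in the $h_\zeta$ thus form a Poisson algebra of integrals, which we call the \emph{Noether integrals}. It contains $h_\zeta^2$ for each eigenvector $\zeta$ of $\sigma$. Hence, at a generic point, its differentials span the same space as the $dh_\zeta$.

\paragraph{Counting the integrals.}
In this paragraph everything is complexified. The \emph{rank} of a family of polynomials on an irreducible variety is the generic rank of their differentials, that is, the dimension of the image of the map they define. The \emph{compression} of an operator to a nondegenerate subspace is its restriction followed by the orthogonal projection.

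Let $\mathcal M$ be the variety of skew operators of rank at most $2\rho$. It is irreducible, being the set of all sums $\sum_{j\le\rho}u_j\wedge v_j$. For generic vectors $u_j,v_j$ the span is nondegenerate, and so a generic element of $\mathcal M$ has the form
\begin{equation}\label{normal}
\sum_{j\le\rho}\gamma_j\,e_{2j-1}\wedge e_{2j}
\end{equation}
in some orthonormal basis. Its $O(V)$--orbit has codimension at most $\rho$ in $\mathcal M$.

The operator $N=XCX^*$ has the eigenvalues $c_i^2$ on the columns of $X_1$ and vanishes on $X_1^\perp$. These operators form one $O(V)$--orbit. Let $\mathcal Y$ be the set of pairs $(M,N)$ such that $N$ lies in this orbit, $M$ is skew, and the compression of $M$ to $\ker N$ has rank at most $2m$.

\begin{lem}\label{image}
The variety $\mathcal Y$ is irreducible. Each component of $T^*S_C$ is mapped by $(M,N)$ onto a dense subset of $\mathcal Y$, and $\mathcal Y$ is mapped by $M$ onto a dense subset of $\mathcal M$.
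\end{lem}

\begin{proof}
The fibre of $\mathcal Y$ over a given $N$ is irreducible. Some reflection fixes $N$, so $N$ has the same orbit under $SO(V)$ as under $O(V)$. Thus $\mathcal Y$ is irreducible.

In terms of columns, $M=\sum_{i\le r}x_i\wedge p_i$, and the first $p$ terms have zero compression to $W=\ker N$. So the image of $T^*S_C$ lies in $\mathcal Y$. Conversely, a generic skew operator of rank $2m$ on $W$ has the form \eqref{normal} with $m$ terms. Each term can be written as $x\wedge x'$ with null vectors $x,x'$ in the corresponding plane, and the $m$ vectors $x$ form an isotropic frame $X_0$ in $W$. A skew operator with zero compression to $W$ is a sum $\sum_{i\le p}x_i\wedge p_i$. Hence the image is dense in $\mathcal Y$. The same holds for each component, since $O(V)$ permutes the components transitively and preserves the irreducible variety $\mathcal Y$.

It follows that $M$ maps $\mathcal Y$ into $\mathcal M$. Given $M$ as in \eqref{normal}, choose $p$ basis vectors, among them the $e_{2j}$ with $m<j\le\rho$. This is possible because $\rho-m\le p$. Multiply them by $\sqrt{c_i}$ to obtain $X_1$. The compression of $M$ to $X_1^\perp$ has rank at most $2m$.
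\end{proof}

The next lemma is the key step. It degenerates the spectral integrals to the characteristic polynomials of a chain of compressions, in the spirit of the Gelfand--Tsetlin limits of \cite{Vi}, and then prescribes these polynomials.

\begin{lem}\label{key}
Let $S=S^*$, and let $V=V_1\oplus\dots\oplus V_{2\rho}\oplus V'$ be an orthogonal $S$--invariant decomposition. Suppose that each $V_i$ is cyclic or zero, and that
\[
b_i=\dim(V_1\oplus\dots\oplus V_i)\ge i,\qquad i=1,\dots,2\rho .
\]
Let $W\subset\ker S$ be a subspace which is the sum of its intersections with the summands, with $W\cap V_{2j-1}=0$ for $m<j\le\rho$. On the space of vectors $u_1,v_1,\dots,u_\rho,v_\rho$ such that $u_j\perp W$ for $j>m$, the coefficients of
\[
\det\Big(z-S-\lambda\sum_{j\le\rho}u_j\wedge v_j\Big)
\]
have rank at least $\sum_{j=1}^\rho(b_{2j}-2j+1)$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $B$ be a cyclic self--adjoint operator on a nondegenerate space, with the characteristic polynomial $\psi$. Let $\varphi$ be monic of degree $\deg\psi-1$ and coprime to $\psi$. We claim that there is a unit vector $e$ such that the compression of $B$ to $e^\perp$ has the characteristic polynomial $\varphi$.

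For a cyclic vector $v$ write $\langle v,(z-B)^{-1}v\rangle=g/\psi$. If $g$ and $\psi$ had a nonconstant common factor $h$, the nonzero vector $(\psi/h)(B)v$ would be orthogonal to the whole space. So $g$ is a unit of $\C[z]/(\psi)$. Every unit of this ring is a square, hence $w^2g\equiv\varphi \pmod\psi$ for some polynomial $w$. For $e=w(B)v$ we get $\langle e,(z-B)^{-1}e\rangle=\varphi/\psi$. The limit $z\to\infty$ gives $\langle e,e\rangle=1$, and the claim follows from Cramer's rule.

\emph{Step 2.} Let $\chi_S$ be the characteristic polynomial of $S$. Choose monic polynomials $\varphi_1,\dots,\varphi_{2\rho}$ with $\deg\varphi_i=b_i-i$, which are squarefree, pairwise coprime and coprime to $\chi_S$. We construct orthonormal vectors $e_i\in V_1\oplus\dots\oplus V_i$ such that the compression of $S$ to
\[
T_i=(V_1\oplus\dots\oplus V_i)\cap\{e_1,\dots,e_i\}^\perp
\]
has the characteristic polynomial $\varphi_i$. Start with $T_0=0$. The compression of $S$ to $T_{i-1}\oplus V_i$ is the direct sum of two cyclic operators with disjoint spectra. So it is cyclic, on a space of dimension $b_i-i+1$, and Step 1 provides $e_i$.

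Let $\chi_i$ be the characteristic polynomial of $S$ on $(V_1\oplus\dots\oplus V_i)^\perp$. Jacobi's formula for the minors of an inverse matrix gives
\begin{equation}\label{jacobi}
\chi_S\,\det\big(\langle e_a,(z-S)^{-1}e_b\rangle\big)_{a,b\le i}=\varphi_i\chi_i .
\end{equation}

\emph{Step 3.} Put $v_j=\gamma_je_{2j}$ with arbitrary $\gamma_j\ne0$, and $u_j=e_{2j-1}$ for $j\le m$. For $j>m$ let $W'=W\cap(V_1\oplus\dots\oplus V_{2j-2})$. A nonzero vector of $W'$ orthogonal to $e_1,\dots,e_{2j-2}$ would lie in the kernel of the compression of $S$ to $T_{2j-2}$. This is impossible, since $\varphi_{2j-2}$ is coprime to $\chi_S$. Hence the functionals $\langle e_a,\cdot\rangle$, $a\le 2j-2$, span the dual of $W'$.

We can therefore subtract from $e_{2j-1}$ a combination of $e_1,\dots,e_{2j-2}$ so that the result $u_j$ is orthogonal to $W'$. Since $u_j\in V_1\oplus\dots\oplus V_{2j-1}$ and $W\cap V_{2j-1}=0$, it is orthogonal to all of $W$.

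Write $Z_j=(u_1,v_1,\dots,u_j,v_j)$ and
\[
\Delta_j(z)=\chi_S(z)\det\big(Z_j^*(z-S)^{-1}Z_j\big).
\]
By \eqref{jacobi}, for our vectors $\Delta_j=\gamma_1^2\cdots\gamma_j^2\,\varphi_{2j}\chi_{2j}$. The numbers $\gamma_j$ and the polynomials $\varphi_{2j}$ range over a dense open set. So the coefficients of $\Delta_1,\dots,\Delta_\rho$ have rank at least $\sum_j(b_{2j}-2j+1)$.

\emph{Step 4.} Replace $u_j$ by $t^ju_j$. The determinant in the statement becomes
\[
\chi_S\det\big(I-\lambda\, D\,Z_\rho^*(z-S)^{-1}Z_\rho\big),\qquad
D=\bigoplus_{j\le\rho} t^j\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Its coefficient of $\lambda^{2j}$ is $\chi_S$ times a sum of principal minors of order $2j$. The lowest power of $t$ comes only from the first $2j$ rows, so this coefficient equals $t^{j(j+1)}(\Delta_j+O(t))$. Divide by $t^{j(j+1)}$ and let $t\to0$. Since rank is lower semicontinuous, the lemma follows.
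\end{proof}

We use the normal form of a complex self--adjoint operator \cite[Ch.~XI]{G}: the space is an orthogonal sum of Jordan blocks. Collecting the $i$-th largest blocks of all eigenvalues of $A$, we obtain an orthogonal decomposition
\begin{equation}\label{cyclic}
V=V_1\oplus V_2\oplus\cdots,\qquad \dim V_i=a_i,
\end{equation}
into cyclic subspaces. Their characteristic polynomials satisfy $\psi_{i+1}\mid\psi_i$.

\begin{lem}\label{count}
The spectral integrals have rank at least $\delta$ on $\mathcal Y$.
\end{lem}

\begin{proof}
Let $\mathcal L$ and $\mathcal R$ be the families of coefficients of
\[
\det(z-A-\lambda M)\qquad\text{and}\qquad\det(z+N-\lambda M).
\]
A term of $\chi$ of degrees $(a,2b,e)$ in $(A,M,N)$ stands at $z^{n-a-2b-e}\lambda^{2b+2e}$. The other terms at the same monomial have degrees $(a-i,2b+2i,e-i)$. So a nonzero term with $a=0$ or $e=0$ is the part of highest degree in $M$ of a spectral integral. These terms make up $\mathcal L\cup\mathcal R$. The variety $\mathcal Y$ is invariant under $M\mapsto tM$. Letting $t\to\infty$, we see that it is enough to bound the rank of $\mathcal L\cup\mathcal R$.

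Apply Lemma \ref{key} to $S=A$, $W=0$ and the decomposition \eqref{cyclic}. Here $b_i\ge\min(i,n)=i$. The rank of $\mathcal L$ on $\mathcal M$ is therefore at least
\[
\delta_L=\sum_{j=1}^\rho(n-2j+1)-s_J .
\]

Now fix $N$ and apply the lemma to $S=-N$, $W=\ker N$. The condition on the $u_j$ ensures that $(\sum u_j\wedge v_j,N)\in\mathcal Y$. Take an orthonormal eigenbasis of $N$ and distribute it among $V_1,V_2,\dots,V_{2\rho}$, in this order, as follows. Each $V_i$ receives one unused vector from every nonzero eigenspace that still has one. If $i\le2m$ or $i$ is even, it also receives one unused vector from $W$, if there is one. The remaining vectors span $V'$. Then
\[
b_i=\sum_t\min(i,\nu_t)+\min\big(i,\ m+\lfloor i/2\rfloor,\ n-p\big).
\]
The first sum is at least $\min(i,p)$. So $b_i\ge i$ for $i\le p$, while for $p<i\le2\rho$ we have $b_i\ge\min(p+i,r+\lfloor i/2\rfloor,n)\ge i$. Writing $x_+=\max(x,0)$ and using $2m\le n-p$, we have
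\[
b_{2j}=\min(j+r,n)-(m-j)_+-\sum_t(\nu_t-2j)_+ .
\]
The subtracted terms add up, over $1\le j\le\rho$, to $s_C$. Thus the rank of $\mathcal R$ on $\mathcal Y$ is at least
\[
\delta_R=\sum_{j=1}^\rho\big(\min(j+r,n)-2j+1\big)-s_C .
\]

The functions of $\mathcal R$ are constant on the $O(V)$--orbits in $\mathcal Y$. By Lemma \ref{image}, a generic orbit projects onto a generic orbit in $\mathcal M$, of codimension at most $\rho$. Along it $\mathcal L$ has rank at least $\delta_L-\rho$. So the rank of $\mathcal L\cup\mathcal R$ is at least
\[
\delta_L+\delta_R-\rho=\sum_{j=1}^\rho\big(n+\min(j+r,n)-4j+1\big)-s_J-s_C .
\]
For $2r\le n$ the last sum is $nr-r(r+1)/2$. For $2r>n$ it is $n(n-1)/2-(n-r)(n-r-1)/2$. Both numbers equal $d$.
\end{proof}

\begin{lem}\label{noether}
At a generic point of each component of $T^*S_C$, the form $(\zeta,\zeta')\mapsto\{h_\zeta,h_{\zeta'}\}$ on $\mathfrak g_J\oplus\mathfrak g_C$ has rank at least $2(s_J+s_C)$.
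\end{lem}

\begin{proof}
The two summands commute, so their ranks add. The right action of $GL(r)$ on frames is free, hence the momentum mapping of $\mathfrak g_C$ is a submersion. By \eqref{sC}, the generic rank on the reductive algebra $\mathfrak g_C$ is $2s_C$.

On $\mathfrak g_J$ the form is a constant multiple of $\omega_M(\xi,\xi')=\tr(M[\xi,\xi'])$. By Lemma \ref{image} it suffices to find one $M\in\mathcal M$ with $\rank\omega_M\ge2s_J$. Let $w_i$ be a cyclic vector of $V_i$ in \eqref{cyclic}, with $w_i=0$ if $V_i=0$. Put $M_j=w_{2j-1}\wedge w_{2j}$. Then
\begin{equation}\label{omegaj}
\omega_{M_j}(\xi,\xi')=2\langle\xi'w_{2j-1},\xi w_{2j}\rangle-2\langle\xi w_{2j-1},\xi'w_{2j}\rangle .
\end{equation}

Take any $x,y\in\bigoplus_{i>2j}V_i$. They are annihilated by $\psi_{2j}(A)$ and $\psi_{2j-1}(A)$. So there is a unique operator $\phi$ which commutes with $A$, sends $w_{2j-1}$ to $x$ and $w_{2j}$ to $y$, and vanishes on the other $V_i$. The element $\xi=\phi-\phi^*$ of $\mathfrak g_J$ satisfies
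\[
\xi w_{2j-1}=x,\qquad \xi w_{2j}=y,\qquad \xi w_i=0\quad(i\le2j-2).
\]
These elements form a space $\mathfrak e_j$ of dimension $2\sum_{i>2j}a_i$. By \eqref{omegaj}, the form $\omega_{M_j}$ is nondegenerate on $\mathfrak e_j$, and its kernel contains $\mathfrak e_i$ for $i>j$.

Let $M=\sum_{j\le\rho}t^jM_j$. Write the matrix of $\omega_M$ on $\mathfrak e_1\oplus\dots\oplus\mathfrak e_\rho$ in blocks, and divide the $j$-th block row by $t^j$. As $t\to0$ it tends to a block triangular matrix with invertible diagonal blocks. Hence $\rank\omega_M\ge2s_J$ for small $t\ne0$.
\end{proof}

\paragraph{Hamiltonian integrability.}
We return to real variables. A nonempty Zariski open condition on each complex component holds on an open dense subset of the real $T^*S_C$. Since $\ell$ is a local symplectomorphism, it also holds on an open dense subset of $P_C^*$.

\begin{thm}\label{NC}
For all $r$, $C$ and $J$, the Heisenberg model on $(P_C^*,\Omega)$ is integrable in the noncommutative sense by means of the spectral and Noether integrals. More precisely, on an open dense subset their common level sets are isotropic submanifolds of dimension $\delta=d-s_J-s_C$, whose tangent spaces are spanned by the Hamiltonian vector fields of the spectral integrals.
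\end{thm}

\begin{proof}
At a generic point let $\mathfrak f$ and $\mathfrak o$ be the spans of the Hamiltonian vector fields of the spectral and of the Noether integrals. Denote by $\Omega$ in the exponent the symplectic complement. The space $\mathfrak f$ is isotropic and lies in $\mathfrak o^\Omega$. By Lemma \ref{noether}, $\mathfrak o$ contains a symplectic subspace $\mathfrak s$ of dimension $2(s_J+s_C)$.

Thus $\mathfrak f$ is an isotropic subspace of the symplectic space $\mathfrak s^\Omega$, which has dimension $2\delta$. By Lemmas \ref{image} and \ref{count}, $\dim\mathfrak f\ge\delta$. So $\mathfrak f$ is Lagrangian in $\mathfrak s^\Omega$, and
\[
\mathfrak f\subset(\mathfrak f+\mathfrak o)^\Omega\subset(\mathfrak f+\mathfrak s)^\Omega=\mathfrak f .
\]
The space $(\mathfrak f+\mathfrak o)^\Omega$ is the common kernel of the differentials of all the integrals.
\end{proof}

By \eqref{delta}, the spectral integrals alone contain $d$ independent functions if and only if every eigenvalue of $J^2$ has at most two Jordan blocks, every nonzero eigenvalue of $C^2$ has multiplicity at most two, and $\dim\ker C\le1$.

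For $r=1$, $C=c$ and $P=Jy$, put $Q_z(u,v)=\langle u,(z-A)^{-1}v\rangle$. Then
\[
\frac{\chi(z,\lambda)}{\det(z-A)}=1+\lambda^2\big(c\,Q_z(x,x)+Q_z(x,x)Q_z(Jy,Jy)-Q_z(x,Jy)^2\big),
\]
and $\delta=a_1+a_2-1$. For a diagonal $J$ with distinct $J_i^2$, the residues of this function are the integrals of \cite{J}. For repeated diagonal entries, $\delta$ agrees with the dimension found for virtual billiards in \cite{JJ1}. For $C=I$ and a simple spectrum we get $\delta=d-\lfloor(r-1)^2/4\rfloor$, as in \cite{FJ1,FJ2}.

When $\delta<d$, the spectral integrals can be completed to a commutative set. We obtain the missing functions as limits, following the idea of Vinberg \cite{Vi}. The argument that no independence is lost in the limit is the one of Ziglin's lemma \cite{Z}.

\begin{thm}\label{LI}
For all $r$, $C$ and $J$, the Heisenberg model on $(P_C^*,\Omega)$ is Liouville integrable. It has a Poisson commutative algebra $\mathcal F$ of integrals, polynomial in $(X,Y)$ and containing the spectral integrals, whose differentials span a $d$--dimensional space on an open dense subset.
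\end{thm}

\begin{proof}
Let $\mathcal O$ be the ring of real polynomials in $(M,N)$ restricted to $\mathcal Y$. By Lemma \ref{image} it is an integral domain. Put
\[
J_\varepsilon=(1-\varepsilon)J+\varepsilon\diag(1,2,\dots,n).
\]
Let $\mathcal A\subset\mathcal O[\varepsilon]$ be generated by $\varepsilon$ and the spectral integrals of $J_\varepsilon$, and define
\[
\bar{\mathcal A}=\{f\in\mathcal O[\varepsilon]\mid\varepsilon^if\in\mathcal A\ \text{for some}\ i\ge0\},\qquad
\mathcal A_0=\bar{\mathcal A}\,|_{\varepsilon=0}.
\]
For $\varepsilon\neq0$ the elements of $\bar{\mathcal A}$ commute on $T^*S_C$ and satisfy \eqref{integral} with $J_\varepsilon$ in place of $J$. (The proof of Theorem \ref{lax} does not use the invertibility of $J$.) These are polynomial identities in $\varepsilon$, so they hold at $\varepsilon=0$ too. Hence $\mathcal A_0$ is a commutative algebra of integrals for $J$.

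At $\varepsilon=1$ we have $s_J=0$. By Lemma \ref{count}, there are $q=d-s_C$ elements $f_1,\dots,f_q$ of $\bar{\mathcal A}$ such that
\[
df_1\wedge\dots\wedge df_q=\varepsilon^i\,\varpi,\qquad \varpi|_{\varepsilon=0}\ne0,
\]
where the differentials are taken along $\mathcal Y$. Choose them with the least possible $i$, and suppose that $i>0$. Then their values at $\varepsilon=0$ satisfy a nonzero real polynomial relation $H$. We take $H$ of minimal degree and, after renumbering, with $\partial_1H\ne0$. We have $H(f_1,\dots,f_q)=\varepsilon g$ with $g\in\bar{\mathcal A}$, and
\[
dg\wedge df_2\wedge\dots\wedge df_q=\varepsilon^{i-1}\,(\partial_1H)(f_1,\dots,f_q)\,\varpi .
\]
The factor $(\partial_1H)(f_1,\dots,f_q)$ is nonzero at $\varepsilon=0$, since $H$ has minimal degree. This contradicts the choice of $i$. So $i=0$, and $\mathcal A_0$ has rank at least $d-s_C$ on $\mathcal Y$, hence on every component of $T^*S_C$.

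In each block of $\mathfrak g_C$ take the chain of upper left corners, $gl(1)\subset gl(2)\subset\cdots$ or $so(2)\subset so(3)\subset\cdots$. The invariant polynomials of all members of these chains generate the Gelfand--Tsetlin algebra on $\mathfrak g_C^*$. It is Poisson commutative and has $\frac12(\dim\mathfrak g_C+\rank\mathfrak g_C)$ independent elements (see \cite{GS}; the statement depends only on the complexification). The involution $\sigma$ preserves each member of the chains, and so acts on this algebra. The $\sigma$--invariant elements form an algebra $\mathcal G$ of the same transcendence degree, and they are Noether integrals.

Let $\mathcal F$ be generated by $\mathcal A_0$ and $\mathcal G$. It is commutative, because $\mathfrak g_C$ fixes $M$ and $N$. At a generic point let $\mathfrak t$ be the tangent space to the $\mathfrak g_C$--orbit. The momentum mapping of $\mathfrak g_C$ is a submersion. So the vector fields of $\mathcal G$ span a subspace of $\mathfrak t$ of dimension $\frac12(\dim\mathfrak g_C+\rank\mathfrak g_C)$, and $\dim(\mathfrak t\cap\mathfrak t^\Omega)=\rank\mathfrak g_C$. The vector fields of $\mathcal A_0$ lie in $\mathfrak t^\Omega$. By \eqref{sC}, together they span a space of dimension at least
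\[
d-s_C+\tfrac12(\dim\mathfrak g_C+\rank\mathfrak g_C)-\rank\mathfrak g_C=d .
\]
This space is isotropic, so its dimension is exactly $d$.
\end{proof}

\paragraph{Contact integrability.}
Let $C=0$. Then $N=0$, $\mathfrak g_C=gl(r)$, and $\mathbf L$ is the Hamiltonian $h_I$ of the identity matrix. Hence $\mathbf L$ commutes with all the integrals above, and $\mathbf L^2\in\mathcal G$.

If $\{f,\mathbf L\}=0$, the field $\sgrad f$ is tangent to $\Sigma_\kappa$ and $R(f)=0$. The field
\[
R_f=\sgrad f+\big(f-\alpha(\sgrad f)\big)R
\]
satisfies $\alpha(R_f)=f$ and $i_{R_f}d\alpha=-df$ on $\Sigma_\kappa$. So it is the contact Hamiltonian vector field of $f$. For two such functions the Jacobi bracket is
\begin{equation}\label{jac}
[f,g]=R_f(g)-g\,R(f)=(\sgrad f)(g).
\end{equation}
We use the notions of commutative and noncommutative contact integrability from \cite{KT,J2}. A submanifold is \emph{pre--isotropic} if it is transversal to $\ker\alpha$ and $d\alpha$ vanishes on the intersection of its tangent spaces with $\ker\alpha$. It is \emph{pre--Legendrian} if, in addition, it has the maximal dimension $d$.

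\begin{thm}\label{CI}
For all $r$ and $J$ and every $\kappa>0$, the Heisenberg model on light--like $r$--frames is a completely integrable contact system on $(\Sigma_\kappa,\alpha)$. The integrals from $\mathcal F$ are Reeb invariant and commute in the Jacobi bracket. On an open dense subset their level sets are pre--Legendrian, and are generated by the commuting fields $R$ and $R_f$, $f\in\mathcal F$. The generic level sets of the spectral and Noether integrals in $\Sigma_\kappa$ are pre--isotropic, of dimension
\[
\delta=\sum_{j=1}^r(a_1+\dots+a_{2j}-2j+1).
\]
\end{thm}

\begin{proof}
The branches are contact transformations by Theorem \ref{contact}. Commutativity follows from \eqref{jac} and Theorem \ref{LI}.

Since $N=0$, the spectral integrals of $J_\varepsilon$ are homogeneous in $P$. So $\mathcal A$, $\bar{\mathcal A}$ and $\mathcal A_0$ are graded by the degree in $P$, and the same is true of $\mathcal G$ and of the Noether integrals. The open dense sets in Theorems \ref{NC} and \ref{LI} can thus be taken invariant under $(X,Y)\mapsto(X,tY)$, $t>0$. This action identifies $\{\mathbf L\ne0\}$ with $(0,\infty)\times\Sigma_\kappa$. Therefore both sets meet every $\Sigma_\kappa$ in open dense subsets.

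In both cases $\mathbf L^2$ is one of the integrals, so a level set through a point of $\Sigma_\kappa$ lies in $\Sigma_\kappa$. It is $\Omega$--isotropic, of dimension $d$ or $\delta$ respectively. It is tangent to $R$, because $\mathbf L$ commutes with the integrals, and so it is transversal to $\ker\alpha$. For $\mathcal F$ its tangent space is spanned by the fields $\sgrad f$, or equivalently by $R$ and the $R_f$. The formula for $\delta$ is \eqref{delta} with $m=\rho=r$.
\end{proof}

\end{document}
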